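\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Global regularity for the Loglog-Euler equation]
{A short proof of global regularity for the Loglog-Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Loglog-Euler equation arises from the 2D Euler vorticity equation when the
Biot--Savart law is multiplied by $(\log(I+\log(I-\Delta)))^\gamma$,
$0\le\gamma\le1$. Chae, Constantin and Wu showed that this equation and its
$d$-dimensional analogues have unique global solutions for data in
$L^1\cap B^s_{q,\infty}$ with $q>d$ and $s>1$. This paper gives a short,
self-contained proof. One sequence of approximations converges on every bounded
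time interval, and Besov regularity of any order follows in one step from the
Leibniz rule for finite differences. No paraproduct, continuation argument or
induction on the regularity is needed. The proof also removes the a priori bound
that was assumed for velocities with nonzero divergence.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper gives a short proof of global regularity for the active scalar equation
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\pp_t\theta+u\cdot\nabla\theta=0,\quad x\in\R^d,\ t>0,\\
u=M\nabla\Lambda^{-2}P(\Lambda)\,\theta,\qquad \theta(\cdot,0)=\theta_0.
\end{array}
\right.
\end{equation}
Here $M$ is a constant real $d\times d$ matrix, $\Lambda$ and $P(\Lambda)$ are the
Fourier multipliers with symbols $|\xi|$ and $P(|\xi|)$, and
$$
P(r)=\left(\log(1+\log(1+r^2))\right)^\gamma,\qquad 0\le\gamma\le1 .
$$
When the rows of $M$ are coordinate vectors, each component of $u$ is a Riesz
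transform of $\Lambda^{-1}P(\Lambda)\theta$. The main example has $d=2$ and
$M\nabla=-\nabla^\perp$. It is the Loglog-Euler equation
\begin{equation}\label{loglog}
\pp_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad
\Delta\psi=P(\Lambda)\,\theta,
\end{equation}
which for $\gamma=0$ is the 2D Euler vorticity equation.

\vskip .1in
These models were introduced by Chae, Constantin and Wu \cite{CCW}, who proved
their global regularity in Besov spaces. Slightly larger symbols were then treated
by Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}, using moduli of continuity,
and by Elgindi \cite{El}, using particle trajectories. Weak solutions of
(\ref{loglog}) have been studied more recently (see e.g. \cite{IKKL} and
\cite{TXX}).

\vskip .1in
Our goal is a complete and elementary proof of the theorem of \cite{CCW}. We fix
$d<q\le\infty$ and $s>1$ and set
$$
X=L^1(\R^d)\cap B^s_{q,\infty}(\R^d),\qquad
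\|f\|_X=\|f\|_1+\|f\|_{B^s_{q,\infty}},
$$
where $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Functions in $X$ are bounded and
have gradients in $L^q$. Solutions in $L^\infty(0,T;X)$ are understood in the
sense of distributions. Their velocities are bounded (Proposition \ref{kernel}), so
$\pp_t\theta\in L^\infty(0,T;L^q)$ and the initial condition makes sense.

\begin{thm}\label{main}
Let $d\ge2$, $0\le\gamma\le1$, $d<q\le\infty$, $s>1$ and $\theta_0\in X$. Then
(\ref{eq}) has a global solution such that, for all $T>0$ and $s'<s$,
$$
\theta\in L^\infty(0,T;X),\qquad u\in L^\infty(0,T;B^{1+s'}_{q,\infty}).
$$
It is the only solution in $L^\infty(0,T;X)$. Moreover, with
$A=\|\theta_0\|_1+\|\theta_0\|_\infty+\|\nabla\theta_0\|_q$ and $C=C(d,q,\gamma,M)$,
\begin{equation}\label{growth}
\|\theta(t)\|_1+\|\nabla\theta(t)\|_q\le A\exp\exp\exp(CAt),\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{rem}
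Theorem \ref{main} contains Theorems 1.3 and 3.1 of \cite{CCW}. The latter assumes
that $\dv u=0$ or that $\theta$ stays bounded in $L^1\cap L^\infty$. Neither
assumption is made here. The case $d=1$ is covered in Remark \ref{one}.

Two points in the wording of \cite{CCW} need care. First, the time interval is
written there as $[0,\infty)$, while the bounds proved there depend on $T$, as ours
do. A bound uniform in $T$ is false already for $\gamma=0$, since some smooth
compactly supported Euler vorticities have gradients that grow without bound
\cite{CJ}. Second, Theorem 1.3 there has $\nabla u$ where Theorem 3.1 has $u$. This
is a misprint, as the identity $\theta=\operatorname{curl}u$ for $\gamma=0$ shows.
\end{rem}

The proof in \cite{CCW} splits the nonlinearity into five paraproduct terms,
obtains a bound of order less than one, raises the order in finitely many steps,
and then appeals to a local theory. The shortest earlier argument known to us is
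Elgindi's. It is written for $C^\sigma\cap L^2$ with $0<\sigma\le1$. Local
existence and higher regularity are left to standard theory, and the extensions to
Besov spaces, higher dimensions and nonzero divergence are mentioned without proof.
To reach Theorem \ref{main} along that route one still needs local existence and
uniqueness, a continuation argument, and transport estimates in Besov spaces, whose
usual proof again rests on paraproducts (see \cite[Lemma 2.100 and
Theorem 3.14]{BCD}).

\vskip .1in
We replace the paraproducts and the induction on the order by the following
inequality, whose proof takes a few lines. We write $\delta_hf=f(\cdot+h)-f$.

\begin{prop}\label{leib}
Let $s>1$ and let $k\ge2s$ be an integer. For a vector field
$v\in B^s_{\infty,\infty}$, a function $f\in B^s_{q,\infty}$ and $|h|\le1$,
$$
\|\delta_h^k(v\cdot\nabla f)-v\cdot\nabla\delta_h^kf\|_q
\le C|h|^s\left(\|\nabla v\|_\infty\|f\|_{B^s_{q,\infty}}
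+\|v\|_{B^s_{\infty,\infty}}\|\nabla f\|_q\right).
$$
\end{prop}

The local theory and the continuation argument disappear because the bound
(\ref{growth}) passes from each approximate solution to the next, for all time. The
hypothesis on $\dv u$ disappears because $\|\nabla u\|_\infty$ depends on
$\|\theta\|_1$ just as weakly as on $\|\nabla\theta\|_q$. Finally, a single linear
estimate in a weak norm gives both convergence and uniqueness.

\vskip .1in
Several ingredients are borrowed. The dyadic kernel bound and the logarithmic
inequality in Section \ref{bounds} are variants of those in \cite{CCW}, in the
tradition of \cite{BKM}. Combining such an inequality with the Lipschitz bound for
the flow is Elgindi's argument \cite{El}. The approximation scheme is the usual
one, and running it globally in time is classical for the Euler equation
\cite{MP}. Differences of twice the necessary order are a known device for
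estimating products in Besov spaces (see e.g. \cite[Section 4.2]{NS}). Comparing
solutions in a weak norm goes back to \cite{Yu} and \cite{Do}; see \cite{AB} for
active scalars. None of these results is invoked below. Beyond basic real and
Fourier analysis, we use only the inequalities of Bernstein, Morrey and Gronwall and
the Cauchy--Lipschitz theorem.

\vskip .1in
Section \ref{bounds} contains the estimates at a fixed time, including
Proposition \ref{leib}. Section \ref{global} proves Theorem \ref{main}.
Appendix \ref{besov} recalls the Besov spaces and proves their description by
finite differences.

\section{Bounds for $u$, $\|\nabla u\|_{L^\infty}$ and $u\cdot\nabla\theta$}
\label{bounds}

This section first estimates the velocity and then the nonlinear term. Constants
$C$ may depend on $d,q,s,\gamma$ and $M$. Let $q'$ be the exponent conjugate to
$q$ and let $\alpha=1-d/q\in(0,1]$. Let $E$ be the space with norm
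$$
\|f\|_E=\|f\|_\infty+\|\nabla f\|_q .
$$
Then $\|fg\|_E\le\|f\|_E\|g\|_E$ and $\|f*g\|_E\le\|f\|_E\|g\|_1$, and
$B^\sigma_{q,\infty}\hookrightarrow E$ for $\sigma>1$. Fix an even function
$0\le\rho\in C_0^\infty(\R^d)$ with integral one and put
$\rho_n=2^{nd}\rho(2^n\cdot)$. Morrey's inequality gives
\begin{equation}\label{morrey}
\|\delta_hf\|_\infty\le C|h|^\alpha\|\nabla f\|_q,\qquad
\|f-\rho_n*f\|_\infty\le C2^{-\alpha n}\|\nabla f\|_q .
\end{equation}

\vskip .1in
The symbol of the map $\theta\mapsto u$ is $m(\xi)=iM\xi\,|\xi|^{-2}P(|\xi|)$. Let
$\varphi$ be the annular cutoff of Appendix \ref{besov}. For $j\in\mathbb{Z}$, let
$K_j$ be the convolution kernel with symbol $m(\xi)\varphi(2^{-j}\xi)$. It is real
and odd. Then $u=K*\theta$, where
$$
K=K^\flat+K^\sharp,\qquad K^\flat=\sum_{j<0}K_j,\qquad K^\sharp=\sum_{j\ge0}K_j .
$$
We write $\ell_j=\log(2+\max\{j,0\})$.

\begin{prop}\label{kernel}
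For all $j\in\mathbb{Z}$, $k\ge0$ and $1\le p\le\infty$,
\begin{gather}
\|\nabla^kK_j\|_p\le C_k\,\ell_j\,2^{j(k-1+d-d/p)},\label{Kj}\\
K^\sharp\in L^1\cap L^{q'},\qquad \nabla^kK^\flat\in L^q\cap L^\infty.\label{K}
\end{gather}
Convolution with $K^\sharp$ is bounded from $B^\sigma_{q,\infty}$ to
$B^{1+\sigma'}_{q,\infty}$ whenever $\sigma'<\sigma$. Moreover, for $s'<s$,
\begin{equation}\label{vel}
\|K*f\|_{B^{1+s'}_{q,\infty}}+\|K*f\|_{B^s_{\infty,\infty}}+\|\nabla(K*f)\|_E
\le C_{s'}\|f\|_X .
\end{equation}
\end{prop}

\begin{proof}
Consider the positive smooth functions $F$ on $(0,\infty)$ with
$|r^kF^{(k)}(r)|\le C_kF(r)$ for all $k$. This class contains $r^2$, $\log(1+r)$
and $r^\gamma$, and by the chain rule it is closed under composition. So it
contains $P$. Since $\gamma\le1$, we also have $P(2^j|\xi|)\le C\ell_j$ for
$|\xi|\le2$. Hence the symbols $\ell_j^{-1}2^jm(2^j\xi)\varphi(\xi)$, which are
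supported in a fixed annulus, have derivatives of every order bounded uniformly in
$j$. Their kernels $G_j$ are therefore bounded in the Schwartz class, and
(\ref{Kj}) follows from $K_j=\ell_j2^{j(d-1)}G_j(2^j\cdot)$.

In particular, $\|K_j\|_1\le C\ell_j2^{-j}$ and
$\|K_j\|_{q'}\le C\ell_j2^{-\alpha j}$, and both are summable over $j\ge0$. For
$p\ge q$ we have $k-1+d-d/p>d-2\ge0$, so (\ref{Kj}) is summable over $j<0$. This
proves (\ref{K}).

Only the $K_i$ with $|i-j|\le1$ contribute to $\Delta_j(K^\sharp*f)$. By Young's
inequality,
$$
\|\Delta_j(K^\sharp*f)\|_q\le C\ell_j2^{-j}\|\Delta_jf\|_q,\qquad
\|\Delta_j(K^\sharp*f)\|_\infty\le\|K^\sharp\|_{q'}\|\Delta_jf\|_q .
$$
This gives the mapping property of $K^\sharp$. It also gives (\ref{vel}) with
$K^\sharp$ in place of $K$, since the first norm with $s'>1$ controls the third.
For $K^\flat$ it suffices to note that every derivative of $K^\flat*f$ is bounded
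in $L^q\cap L^\infty$ by a multiple of $\|f\|_1$.
\end{proof}

The next bound treats low and high frequencies in the same way.

\begin{prop}\label{log}
There is a constant $C_0=C_0(d,q,\gamma,M)$ with the following property. If
$\|f\|_\infty\le A$ and $\|f\|_1+\|\nabla f\|_q\le Ae^\lambda$ with $\lambda\ge e$,
then
$$
\|\nabla(K*f)\|_\infty\le C_0A\,\lambda\log\lambda .
$$
\end{prop}

\begin{proof}
By (\ref{Kj}),
\begin{align*}
\|\nabla(K_j*f)\|_\infty
&\le\min\left\{\|\nabla K_j\|_1\|f\|_\infty,\ \|\nabla K_j\|_\infty\|f\|_1,\
\|K_j\|_{q'}\|\nabla f\|_q\right\}\\
&\le CA\,\ell_j\min\{1,\ 2^{-\alpha|j|}e^\lambda\}.
\end{align*}
Let $N=\lceil\lambda/(\alpha\log2)\rceil$, so that $2^{-\alpha N}e^\lambda\le1$.
As $\ell_{N+i}\le\ell_N+\ell_i$, the sum over $j\in\mathbb{Z}$ is at most
\[
CA\Big((2N+1)\ell_N+2\sum_{i\ge1}(\ell_N+\ell_i)2^{-\alpha i}\Big)
\le C_0A\,\lambda\log\lambda .\qedhere
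\]
\end{proof}

We turn to the nonlinear term, beginning with its differences.

\begin{proof}[Proof of Proposition \ref{leib}]
Iterating $\delta_h(vg)=v\,\delta_hg+(\delta_hv)\,g(\cdot+h)$ gives
$$
\delta_h^k(v\cdot\nabla f)-v\cdot\nabla\delta_h^kf
=\sum_{a=1}^k\binom ka\,\delta_h^av\cdot(\delta_h^{k-a}\nabla f)(\cdot+ah).
$$
We estimate each term by Proposition \ref{diff}. If $a\le s$, then $k-a>s-1>0$, so
$$
\|\delta_h^av\|_\infty\le C|h|\,\|\nabla v\|_\infty,\qquad
\|\delta_h^{k-a}\nabla f\|_q\le C|h|^{s-1}\|f\|_{B^s_{q,\infty}} .
$$
If $a>s$, then
\[
\|\delta_h^av\|_\infty\le C|h|^s\|v\|_{B^s_{\infty,\infty}},\qquad
\|\delta_h^{k-a}\nabla f\|_q\le C\|\nabla f\|_q .\qedhere
\]
\end{proof}

The distance between two solutions will be measured in the norm
$$
\|f\|_*=\sup\Big\{\Big|\int f\zeta\,dx\Big|:\ \zeta\text{ Lipschitz with compact
support},\ \|\zeta\|_E\le1\Big\}.
$$
If $f\in L^1$, then $\|f\|_*\le\|f\|_1$ and
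\begin{equation}\label{dual}
\Big|\int f\zeta\,dx\Big|\le\|f\|_*\|\zeta\|_E\qquad\text{for every }\zeta\in E .
\end{equation}
Indeed, with the cutoff $\chi$ of Appendix \ref{besov}, the functions
$\chi(\cdot/n)(\rho_n*\zeta)$ converge to $\zeta$ pointwise and boundedly, and their
norms in $E$ are at most $\|\zeta\|_E+Cn^{-\alpha}\|\zeta\|_\infty$.

\begin{prop}\label{weak}
For $f,g\in X$,
$$
\|(K*f)\cdot\nabla g\|_*\le C\|f\|_*\|g\|_X .
$$
\end{prop}

\begin{proof}
Take $\zeta$ as in the definition of $\|\cdot\|_*$ and put $F=\zeta\nabla g\in L^1$.
Since $K$ is odd, Fubini's theorem gives
$$
\int\zeta\,(K*f)\cdot\nabla g\,dx=-\int f\,(K*F)\,dx,
$$
where the convolution of two vector fields is formed with the scalar product. By
(\ref{dual}), it is enough to show that $\|K*F\|_E\le C\|g\|_X$.

Fix $0<\varepsilon<\min\{\alpha,s-1\}$. For $|h|\le1$, (\ref{morrey}) and
Proposition \ref{diff} give
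$$
\|\delta_hF\|_q\le\|\delta_h\zeta\|_\infty\|\nabla g\|_q+\|\delta_h\nabla g\|_q
\le C|h|^\varepsilon\|g\|_X .
$$
Thus $\|F\|_{B^\varepsilon_{q,\infty}}\le C\|g\|_X$. Convolution with $K^\sharp$
maps $B^\varepsilon_{q,\infty}$ into
$B^{1+\varepsilon/2}_{q,\infty}\hookrightarrow E$, which bounds $K^\sharp*F$. For
$K^\flat$ we write $F=\nabla(\zeta g)-g\nabla\zeta$ and use (\ref{K}):
\[
\|K^\flat*F\|_E\le\|\dv K^\flat\|_E\|\zeta g\|_1+\|K^\flat\|_E\|g\nabla\zeta\|_1
\le C(\|g\|_1+\|g\|_{q'})\le C\|g\|_X .\qedhere
\]
\end{proof}

\section{Global regularity for (\ref{eq})}\label{global}

This section proves a stability estimate and then Theorem \ref{main}. For
$v\in L^\infty(0,T;W^{1,\infty})$, let $\Phi_{t,\tau}(x)$ be the position at time
$t$ of the trajectory of $v$ that passes through $x$ at time $\tau$. The map
$\Phi_{t,\tau}$ and its inverse $\Phi_{\tau,t}$ have Lipschitz constant at most
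$e^V$, where $V=|\int_\tau^t\|\nabla v\|_\infty|$. A change of variables gives
\begin{equation}\label{flow}
\|f\circ\Phi_{t,\tau}\|_p\le e^{dV/p}\|f\|_p,\qquad
\|\nabla(f\circ\Phi_{t,\tau})\|_q\le e^{(1+d/q)V}\|\nabla f\|_q
\end{equation}
for $1\le p\le\infty$. Both factors are at most $e^{2dV}$.

\begin{prop}\label{stab}
Let $\theta_1,\theta_2,\eta_1,\eta_2$ have norms at most $R$ in $L^\infty(0,T;X)$,
and let $\pp_t\theta_i+(K*\eta_i)\cdot\nabla\theta_i=0$ for $i=1,2$. Then, for
$0\le t\le T$,
$$
\|(\theta_1-\theta_2)(t)\|_*\le C\|(\theta_1-\theta_2)(0)\|_*
+C\int_0^t\|\eta_1-\eta_2\|_*\,d\tau,
$$
where $C$ depends also on $R$ and $T$.
\end{prop}

\begin{proof}
Put $f=\theta_1-\theta_2$ and $v=K*\eta_1$. Then
$$
\pp_tf+v\cdot\nabla f=g,\qquad g=-(K*(\eta_1-\eta_2))\cdot\nabla\theta_2 .
$$
Fix $t$, take $\zeta$ as in the definition of $\|\cdot\|_*$, and set
$\zeta_\tau=\zeta\circ\Phi_{t,\tau}$ for $0\le\tau\le t$. This function is Lipschitz
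in $(x,\tau)$, has compact support, and is constant along trajectories. The first
derivatives of $f$ in space and time lie in $L^\infty(0,T;L^q)$, so the product
rule applies and gives $(\pp_\tau+v\cdot\nabla)(f\zeta_\tau)=g\zeta_\tau$.
Integrating, we obtain
$$
\int f(t)\zeta\,dx=\int f(0)\zeta_0\,dx
+\int_0^t\!\!\int\left(g\,\zeta_\tau+f\,\zeta_\tau\dv v\right)dx\,d\tau .
$$
By (\ref{flow}) and (\ref{vel}), $\|\zeta_\tau\|_E+\|\zeta_\tau\dv v\|_E\le C$.
Hence (\ref{dual}) and Proposition \ref{weak} yield
$$
\|f(t)\|_*\le C\|f(0)\|_*+C\int_0^t\left(\|\eta_1-\eta_2\|_*+\|f\|_*\right)d\tau,
$$
and Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Proposition \ref{stab} with $\eta_i=\theta_i$ and
Gronwall's inequality. For existence, let $\theta^{(0)}=0$, write
$u^{(n)}=K*\theta^{(n)}$, and for $n\ge1$ solve the linear problem
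\begin{equation}\label{iter}
\pp_t\theta^{(n)}+u^{(n-1)}\cdot\nabla\theta^{(n)}=0,\qquad
\theta^{(n)}(0)=\rho_n*\theta_0 .
\end{equation}
That is, $\theta^{(n)}(t)=(\rho_n*\theta_0)\circ\Phi_{0,t}$, where $\Phi$ is the
flow of $u^{(n-1)}$.

Each $\theta^{(n)}$ exists for all $t\ge0$ and has all its spatial derivatives in
$L^1\cap L^\infty$, locally uniformly in $t$. Indeed, suppose this holds for
$\theta^{(n-1)}$. Since $K\in L^1+L^\infty$, all spatial derivatives of $u^{(n-1)}$
are bounded on bounded time intervals. The same is then true of $\nabla\Phi_{0,t}$,
and the chain rule and (\ref{flow}) give the assertion for $\theta^{(n)}$. The
remaining argument has three steps.

\vskip .1in
\noindent\emph{Step 1: a bound preserved by the iteration.}
Let $\lambda(t)=\exp\exp(2dC_0At)$, so that $\lambda\ge e$ and
$\lambda'=2dC_0A\,\lambda\log\lambda$. We claim that, for all $n\ge0$ and $t\ge0$,
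\begin{equation}\label{inv}
\|\theta^{(n)}(t)\|_\infty\le A,\qquad
\|\theta^{(n)}(t)\|_1+\|\nabla\theta^{(n)}(t)\|_q\le Ae^{\lambda(t)} .
\end{equation}
This is clear for $n=0$. If it holds for $n-1$, Proposition \ref{log} gives
\begin{equation}\label{lip}
2d\,\|\nabla u^{(n-1)}(t)\|_\infty\le\lambda'(t).
\end{equation}
So (\ref{flow}) applies to $\Phi_{0,t}$ with $2dV\le\lambda(t)$. Mollification
increases none of the three norms in $A$, and (\ref{inv}) follows for $n$.

\vskip .1in
\noindent\emph{Step 2: the bound in $X$.}
From now on $0\le t\le T$, and constants may depend on $T$ and $\|\theta_0\|_X$ but
not on $n$. Fix an integer $k\ge2s$ and let $|h|\le1$. Apply $\delta_h^k$ to
(\ref{iter}). Proposition \ref{leib}, together with (\ref{vel}), (\ref{inv}) and
(\ref{lip}), gives
$$
\|(\pp_t+u^{(n-1)}\cdot\nabla)\,\delta_h^k\theta^{(n)}\|_q
\le C|h|^s\left(\|\theta^{(n)}\|_X+\|\theta^{(n-1)}\|_X\right).
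$$
We integrate along trajectories using (\ref{flow}), divide by $|h|^s$, and take the
supremum over $h$. Since
$\|\delta_h^k\theta^{(n)}(0)\|_q\le\|\delta_h^k\theta_0\|_q$, and since (\ref{inv})
bounds the norms in $L^1$ and $L^q$, Proposition \ref{diff} yields
$$
\|\theta^{(n)}(t)\|_X\le C+C\int_0^t
\left(\|\theta^{(n)}\|_X+\|\theta^{(n-1)}\|_X\right)d\tau .
$$
For each $N$, the function $\max_{n\le N}\|\theta^{(n)}(t)\|_X$ is bounded on
$[0,T]$ by the smoothness noted above. Gronwall's inequality applied to it gives
$\|\theta^{(n)}(t)\|_X\le Ce^{2Ct}$ for all $n$.

\vskip .1in
\noindent\emph{Step 3: convergence.}
Let $D_n(t)=\|(\theta^{(n+1)}-\theta^{(n)})(t)\|_*$. Moving the mollifier onto the
test function and using (\ref{morrey}), we get
$\|\rho_n*\theta_0-\theta_0\|_*\le C2^{-\alpha n}\|\theta_0\|_1$. By Step 2 and
Proposition \ref{stab}, there is a constant $C_1$ such that $D_0\le C_1$ and
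$$
D_n(t)\le C_12^{-\alpha n}+C_1\int_0^tD_{n-1}\,d\tau,\qquad n\ge1 .
$$
As $2^\alpha\le2$, induction gives $D_n(t)\le C_12^{-\alpha n}e^{2C_1t}$. Thus
$\theta^{(n)}$ is a Cauchy sequence for $\|\cdot\|_*$, uniformly on $[0,T]$. For
$f\in X$ and any $j\ge0$, (\ref{morrey}) and (\ref{dual}) give
\begin{align*}
\|f\|_\infty&\le C2^{-\alpha j}\|\nabla f\|_q+\|\rho_j\|_E\|f\|_*,\\
\|K*f\|_\infty&\le\|K^\sharp\|_1\|f\|_\infty+\|K^\flat\|_E\|f\|_* .
\end{align*}
By the first inequality and (\ref{inv}), $\theta^{(n)}$ converges uniformly on
$\R^d\times[0,T]$ to a function $\theta$ with $\theta(0)=\theta_0$. The norms in
Steps 1 and 2, as well as $\|\cdot\|_*$, are lower semicontinuous under uniform
convergence. Therefore $\theta\in L^\infty(0,T;X)$, the bound (\ref{growth}) holds,
and $\|\theta^{(n)}-\theta\|_*\to0$ uniformly on $[0,T]$. By the second inequality,
$u^{(n)}$ converges uniformly to $u=K*\theta$. Since
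$\nabla\theta^{(n)}\to\nabla\theta$ weakly-$*$ in $L^\infty(0,T;L^q)$, we may pass
to the limit in (\ref{iter}).

The sequence does not depend on $T$, so $\theta$ solves (\ref{eq}) for all time.
The regularity of $u$ follows from (\ref{vel}).
\end{proof}

\begin{rem}\label{one}
For $d=1$ the velocity need not belong to $L^q$, since for $\gamma=0$ the kernel is
a multiple of $\operatorname{sgn}x$. The theorem still holds if the conclusion
$u\in B^{1+s'}_{q,\infty}$ is replaced by $u\in L^\infty$ and
$\pp_xu\in B^{s'}_{q,\infty}$. Indeed, (\ref{Kj}) still gives
$\pp_x^kK^\flat\in L^q\cap L^\infty$ for $k\ge1$. The kernels $G_j$ are odd, so
$|K_j(x)|\le C\min\{2^j|x|,(2^j|x|)^{-1}\}$ for $j<0$, and the series for $K^\flat$
converges pointwise and boundedly. Only the property $K^\flat\in L^q$ is lost, and
it was used solely to place $u$ in $L^q$.
\end{rem}

\appendix

\section{Besov spaces and finite differences}\label{besov}

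This appendix collects the facts about Besov spaces used above. All of them are
classical (see e.g. \cite{BCD} or \cite{Tr}).

\vskip .1in
Let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $|\xi|\le\frac12$ and to
$0$ for $|\xi|\ge1$. Then $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$ is supported in
$\frac12\le|\xi|\le2$, and $\sum_{j\in\mathbb{Z}}\varphi(2^{-j}\xi)=1$ for
$\xi\ne0$. With $D=-i\nabla$, put $\Delta_{-1}=\chi(D)$ and
$\Delta_j=\varphi(2^{-j}D)$ for $j\ge0$. The space $B^\sigma_{p,\infty}$ consists of
the tempered distributions with
$$
\|f\|_{B^\sigma_{p,\infty}}=\sup_{j\ge-1}2^{j\sigma}\|\Delta_jf\|_p<\infty .
$$
Bernstein's inequality states that
$$
\|\nabla^k\Delta_jf\|_r\le C_k2^{j(k+d/p-d/r)}\|\Delta_jf\|_p,\qquad
1\le p\le r\le\infty .
$$
It shows that $\nabla$ maps $B^\sigma_{p,\infty}$ into $B^{\sigma-1}_{p,\infty}$.
After summation in $j$, it also gives $B^\sigma_{q,\infty}\hookrightarrow E$ for
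$\sigma>1$ and $q>d$. The last fact is a case of \cite[Theorem 2.5.12]{Tr}, and we
include its proof.

\begin{prop}\label{diff}
Let $1\le p\le\infty$ and $0<\sigma<k$, with $k$ an integer. Then the norm of
$B^\sigma_{p,\infty}$ is equivalent to
$$
\|f\|_p+\sup_{0<|h|\le1}|h|^{-\sigma}\|\delta_h^kf\|_p .
$$
\end{prop}

\begin{proof}
We have $\|f\|_p\le\sum_j\|\Delta_jf\|_p\le C\|f\|_{B^\sigma_{p,\infty}}$, and by
Bernstein's inequality
$$
\|\delta_h^kf\|_p\le C\sum_{j\ge-1}\min\{1,(2^j|h|)^k\}\,\|\Delta_jf\|_p
\le C|h|^\sigma\|f\|_{B^\sigma_{p,\infty}} .
$$
Conversely, $\|\Delta_{-1}f\|_p\le C\|f\|_p$. The function
$w(\xi)=\sum_{l=1}^d|e^{i\xi_l}-1|^{2k}$ is positive on the support of $\varphi$.
Hence $\varphi=\sum_lg_l\,(e^{i\xi_l}-1)^k$, where
$g_l=(e^{-i\xi_l}-1)^k\varphi/w\in C_0^\infty$. For $j\ge0$ this means that
$$
\Delta_jf=\sum_{l=1}^dg_l(2^{-j}D)\,\delta^k_{2^{-j}e_l}f,
$$
where $e_1,\dots,e_d$ is the standard basis. Young's inequality now gives
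$\|\Delta_jf\|_p\le C\sum_l\|\delta^k_{2^{-j}e_l}f\|_p$, as required.
\end{proof}

\end{document}
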